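\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Stwo}{\mathbb S^2}
\newcommand{\Quat}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of the $2\times2$ Lax representation\\
for circular K-nets and their associated families}
\author{Claude}
\date{Autonomous unpublished manuscript}

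\begin{document}
\maketitle

\begin{abstract}
Hoffmann and Sageman-Furnas found a $2\times2$ Lax pair whose nets have Gau{\ss} curvature $-1$ for every value of the spectral parameter $\lambda=e^t$ and are circular for $\lambda=1$. We prove this without solving the compatibility condition. Differentiating that condition twice shows that the area vectors of a quad and of its Gau{\ss} image cancel up to one term, and a symmetry of the Lax matrices makes this term perpendicular to the face normal. The same identity gives the converse: every circular net of Gau{\ss} curvature $-1$ has such a Lax pair.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Surfaces of constant negative Gau{\ss} curvature have two standard discretizations. The \emph{K-nets} of Sauer \cite{Sauer} and Wunderlich \cite{Wunderlich} follow the asymptotic lines, and their $2\times2$ Lax pair is due to Bobenko and Pinkall \cite{BP}. The \emph{circular K-nets}, or \emph{cK-nets}, follow the curvature lines \cite{KS,Schief,BPW}. Schief \cite{Schief} established their integrability within his theory of discrete O surfaces.

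Hoffmann and Sageman-Furnas \cite{HS} connected the two by using products of two K-net matrices as a Lax pair for cK-nets. Their main theorem \cite[Theorem~2.4]{HS} says that the resulting net is circular for $\lambda=1$, and that every member of its associated family has Gau{\ss} curvature $-1$ in the sense of \cite{HSW}, even though the quads are in general not planar. They solve the compatibility condition on a quad, which gives lengthy rational expressions in seven variables, and then evaluate curvature and cross-ratio by a direct calculation that is not printed. For the converse \cite[Theorem~2.6]{HS} they solve a Cauchy problem for one circular quad, fit Lax matrices to its data, and appeal to uniqueness. The Lax pair has since been related to skew parallelogram nets \cite{HSS} and applied to rotational nets \cite{RRS}. Both papers quote the curvature statement from \cite{HS}.

Here we prove both theorems from a single equation, \eqref{eq:key} below, between the edges and the normals of a quad. Three observations make up the argument:
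\begin{enumerate}
\item The equation is the second derivative of the compatibility condition. Its imaginary part says that the area vectors of the net $f$ and its Gau{\ss} map add up to a multiple of $f_{12}-f_1-f_2+f$.
\item In a suitable gauge any two Lax matrices satisfy $\Re(P'Q)=\Re(PQ')$. This makes $f_{12}-f_1-f_2+f$ perpendicular to the face normal, so it does not affect the curvature.
\item For a cK-net the equation follows from $K=-1$, and it is the compatibility condition of explicit quadratic polynomials on the edges. This gives the converse for a whole net at once.
\end{enumerate}
No evolution formulas or K-net factorizations are used, and real and complex angle parameters are treated together.

Several ingredients are borrowed. The gauge appears in a footnote of \cite{HS} and is used in \cite{RRS}. Expressing the edge-constraint by a quaternion that carries one normal to the next is an idea from \cite{HSW}. Keeping the real part in the Sym formula, so that products of consecutive edges telescope, follows \cite{HSS}. For planar polygons, the appearance of area in the second coefficient of a quaternionic polynomial can be found in \cite{Izosimov}.

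The rest of this section fixes notation and recalls the curvature of edge-constraint nets. Section~\ref{sec:Lax} introduces the Lax pair, and Section~\ref{sec:geometry} proves the theorem and its converse. The B\"acklund transformations of \cite{HS} are not discussed.

\subsection{Preliminaries and notation}
Nets are maps on $\Z^2$ or on a rectangle in it, which may be a single quad. Subscripts denote shifts, so a quad of $f$ has vertices $f,f_1,f_{12},f_2$. A quantity on an edge is attached to the initial vertex of that edge.

We realize the quaternions $\Quat$ as the real span of the identity matrix and
\[
\qi=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\qquad
\qj=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\qk=\begin{pmatrix}-i&0\\0&i\end{pmatrix}.
\]
The symbols $\Re$ and $\Im$ always denote the quaternionic real and imaginary parts. We have $\Re(pq)=\Re(qp)$, $\langle p,q\rangle=\Re(\bar pq)$, and $|q|^2=\det q$. Elements of $\R^3=\Im\Quat$ multiply by $uv=-\langle u,v\rangle+u\times v$. Hence for $u,v\in\R^3$ and $q\in\Quat$,
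\begin{equation}
\label{eq:product}
uq+qv=-\langle \Im q,u+v\rangle+(u-v)\times\Im q+(\Re q)(u+v).
\end{equation}

A quad in $\R^3$ is \emph{circular} if its vertices lie on a circle (or, degenerately, on a line). We use the standard cross-ratio criterion, see e.g.\ \cite{HHP}: a quad with nonzero edges is circular if and only if
\[
(f-f_1)(f_1-f_{12})^{-1}(f_{12}-f_2)(f_2-f)^{-1}\in\R .
\]

\subsection{Edge-constraint nets and their Gau{\ss} curvature}
For a net $g$ in $\R^3$ let $A(g)=(g_{12}-g)\times(g_2-g_1)$, which is twice the area vector of the quad.

\begin{definition}[\cite{HSW}]
A net $f$ in $\R^3$ with a \emph{Gau{\ss} map} $n$ into $\Stwo$ is an \emph{edge-constraint net} if $f_i-f\perp n_i+n$ for $i=1,2$. A \emph{face normal} of a quad is a unit vector $N$ perpendicular to $n_{12}-n$ and $n_2-n_1$. The \emph{Gau{\ss} curvature} of the quad is
\[
K=\frac{\langle A(n),N\rangle}{\langle A(f),N\rangle},
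\]
provided that the denominator is not zero.
\end{definition}

Both area vectors can be read off from quaternionic products. For the Gau{\ss} map, \eqref{eq:product} gives
\begin{equation}
\label{eq:W}
A(n)=\Im W,\qquad\text{where}\quad W:=n_{12}(n_2-n_1)+(n_2-n_1)n .
\end{equation}
For the net itself we allow a real part.

\begin{lemma}
\label{lem:area}
Let $F$ be a net in $\Quat$ with imaginary part $f$, and put
\begin{equation}
\label{eq:XYT}
X=F_1-F,\qquad Y=F_2-F,\qquad T=F_{12}-F_1-F_2+F .
\end{equation}
If $\Re T=0$, then $\Im(Y_1X-X_2Y)=-A(f)+\Re(X-Y)\,T$.
\end{lemma}
\begin{proof}
Since $X_2=X+T$ and $Y_1=Y+T$, we have $Y_1X-X_2Y=YX-XY+T(X-Y)$. With $x=\Im X$ and $y=\Im Y$, its imaginary part is $-2x\times y-T\times(y-x)+\Re(X-Y)\,T$. On the other hand, $A(f)=(x+y+T)\times(y-x)=2x\times y+T\times(y-x)$.
\end{proof}

\section{Circular K-nets}
\label{sec:cK}
After scaling $f$, a constant negative curvature can be taken to be $-1$.

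\begin{definition}
A \emph{cK-net} is an edge-constraint net with nonzero edges and circular quads, such that each $n_i-n$ is a real multiple of $f_i-f$ and $K=-1$ on every quad.
\end{definition}

\begin{example}[Pseudosphere \cite{Schief,HS}]
For $\tau>0$ and $0<\phi<\pi$ consider, in $\R\times\mathbb C$,
\[
f=\bigl(2k\tanh\tfrac\tau2-\tanh\tau k,\ e^{i\ell\phi}\sech\tau k\bigr),\qquad
n=\bigl(\sech\tau k,\ e^{i\ell\phi}\tanh\tau k\bigr),
\]
where $(k,\ell)\in\Z^2$. Corresponding quads are isosceles trapezoids with parallel edges. Their signed areas are the increments in $k$ of $\sech^2\tau k$ and $\tanh^2\tau k$, times a common factor, so $K=-1$.
\end{example}

\subsection{The Lax pair}
\label{sec:Lax}
Let $s$ be a unitary function on vertices, and let $a$ and $b$ be complex functions on the edges of the first and second direction. For $\lambda=e^t$, $t\in\R$, consider the quaternions
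\begin{equation}
\label{eq:Lax}
L=\begin{pmatrix}a&i(\lambda-\frac{ss_1}{\lambda})\\[2pt] i(\lambda-\frac1{\lambda ss_1})&\bar a\end{pmatrix},\qquad
M=\begin{pmatrix}b&i(\lambda-\frac{ss_2}{\lambda})\\[2pt] i(\lambda-\frac1{\lambda ss_2})&\bar b\end{pmatrix}.
\end{equation}
We call them a \emph{cK Lax pair} if, for all $t$, they are invertible, $\det L_2=\det L$, $\det M_1=\det M$, and they are \emph{compatible}:
\begin{equation}
\label{eq:compatible}
M_1L=L_2M .
\end{equation}
In \cite{HS} the diagonal of $L$, and likewise that of $M$, is written as
\begin{equation}
\label{eq:parameters}
a=l\Bigl(\frac1s\cot\frac\delta2+s_1\tan\frac\delta2\Bigr),\qquad
\bar a=\frac1l\Bigl(s\cot\frac\delta2+\frac1{s_1}\tan\frac\delta2\Bigr),
\end{equation}
where $\tan\frac\delta2$ is real or unitary and $\delta$ agrees on opposite edges of a quad. Then $\det L=4\sinh^2t+4/\sin^2\delta$, so our conditions on the determinants are met.

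A \emph{frame} is a solution of $\Phi_1=L\Phi$, $\Phi_2=M\Phi$ in $\Quat\setminus\{0\}$ that depends smoothly on $t$. Writing a prime for $\partial/\partial t$, the Sym formula \cite{Sym}
\begin{equation}
\label{eq:Sym}
F=2\Phi^{-1}\Phi',\qquad f=\Im F,\qquad n=\Phi^{-1}\qk\Phi
\end{equation}
gives a pair $(f,n)$ for each $t$. These pairs form the \emph{associated family}.

Choose a square root of $s$ at each vertex and let $G=\diag(\sqrt s,1/\sqrt s)$. Since $G$ commutes with $\qk$ and does not depend on $t$, replacing $\Phi$ by $G^{-1}\Phi$ changes neither $F$ nor $n$. It replaces $L$ by $G_1^{-1}LG$. If $\sqrt s\sqrt{s_1}=e^{i\theta}$, the off-diagonal part of this matrix is $-2\cos\theta\sinh t\,\qi-2\sin\theta\cosh t\,\qj$, and its diagonal does not depend on $t$. The same applies to $M$, and determinants and compatibility are preserved. When studying \eqref{eq:Sym} we therefore assume that all Lax matrices lie in the real vector space
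\[
\V=\{\,p_0+p_1\sinh t\;\qi+p_2\cosh t\;\qj+p_3\,\qk\ :\ p_0,\dots,p_3\in\R\,\}.
\]

\begin{lemma}
\label{lem:V}
Let $P,Q\in\V$. Then
\begin{enumerate}
\item[(a)] $P'\qk=-\qk P'$ and $2P''=P+\qk P\qk$;
\item[(b)] $\Re(P'Q)=\Re(PQ')$;
\item[(c)] $P'Q'$ is real at $t=0$, and it differs by a constant from the sum of the $\lambda^2$ and $\lambda^{-2}$ terms of $PQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $P'$ lies in the span of $\qi,\qj$ and that $P''$ is the component of $P$ in that span. Both sides of (b) equal $-(p_1q_1+p_2q_2)\sinh t\cosh t$. For (c), we have $P'(0)Q'(0)=-p_1q_1$. Moreover, $P$ and $Q$ are combinations of $\lambda,1,\lambda^{-1}$, and differentiation multiplies these by $1,0,-1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.3]{HS}}]
Each member of the associated family of a cK Lax pair is an edge-constraint net.
\end{theorem}
\begin{proof}
By the product rule, the edges \eqref{eq:XYT} of $F$ are
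\begin{equation}
\label{eq:edges}
X=2\Phi_1^{-1}L'\Phi,\qquad Y=2\Phi_2^{-1}M'\Phi .
\end{equation}
Since $L'$ and $M'$ anticommute with $\qk$,
\begin{equation}
\label{eq:transport}
n_1X+Xn=0,\qquad n_2Y+Yn=0 .
\end{equation}
By \eqref{eq:product}, the real parts of these equations are the edge-constraint.
\end{proof}

\subsection{cK-nets and the curvature of their associated families}
\label{sec:geometry}
We now come to the main theorem. The curvature of a circular quad is defined only if its signed area is not zero, and we make this explicit in the statement.

\begin{theorem}[{\cite[Theorem~2.4]{HS}}]
\label{thm:main}
Let $(f,n)$ be given by \eqref{eq:Sym} for a cK Lax pair. For $\lambda=1$ all quads of $f$ are circular, and the edges of $n$ are parallel to those of $f$. Every quad with nonzero signed area at $\lambda=1$ has Gau{\ss} curvature $K=-1$ for all $\lambda=e^t$.
\end{theorem}
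\begin{proof}
Fix a quad and put $Z=\Phi_{12}^{-1}\Phi$. From \eqref{eq:edges} we get
\begin{equation}
\label{eq:telescope}
Y_1X=4\Phi_{12}^{-1}M_1'L'\Phi,\qquad X_2Y=4\Phi_{12}^{-1}L_2'M'\Phi ,
\end{equation}
as well as $\Re X=(\log\det L)'$ and $\Re Y=(\log\det M)'$. Since $\det L_2=\det L$, the quaternion $T=X_2-X$ is imaginary.

\smallskip
1) \emph{The area vectors cancel up to a multiple of $T$.}
Lemma~\ref{lem:V}(a) gives $2\Phi_1^{-1}L''\Phi=1+n_1n$, and likewise on the other edges. Differentiate \eqref{eq:compatible} twice, and multiply by $2\Phi_{12}^{-1}$ on the left and by $\Phi$ on the right. The result is
\[
(1+n_{12}n_1)+Y_1X+(1+n_1n)=(1+n_{12}n_2)+X_2Y+(1+n_2n),
\]
that is,
\begin{equation}
\label{eq:key}
Y_1X-X_2Y=W .
\end{equation}
By \eqref{eq:W} and Lemma~\ref{lem:area}, its imaginary part reads
\begin{equation}
\label{eq:areas}
A(f)+A(n)=\Re(X-Y)\,T .
\end{equation}

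2) \emph{$T$ is perpendicular to $A(n)$.}
By Lemma~\ref{lem:V}(c) and \eqref{eq:compatible}, $\gamma=M_1'L'-L_2'M'$ is a real constant. So \eqref{eq:telescope} and \eqref{eq:key} give $W=4\gamma Z$. Inserting \eqref{eq:edges} into $2T=(Y_1-X)+(X_2-Y)$ gives
\[
Z^{-1}T=\Phi^{-1}\bigl[(M_1'L-M_1L')+(L_2'M-L_2M')\bigr]\Phi .
\]
This has no real part by Lemma~\ref{lem:V}(b), which means that $\langle Z,T\rangle=0$. As $T$ is imaginary, $\langle A(n),T\rangle=\langle W,T\rangle=0$, and \eqref{eq:areas} yields
\begin{equation}
\label{eq:K}
\langle A(f),A(n)\rangle=-|A(n)|^2 .
\end{equation}
Whenever $A(n)\neq0$, the face normal is $\pm A(n)/|A(n)|$, and \eqref{eq:K} says that $K$ is defined and equal to $-1$.

\smallskip
3) \emph{The net at $\lambda=1$.}
The determinant of an element of $\V$ is even in $t$, so at $t=0$ the edges of $F$ are imaginary and equal those of $f$. The imaginary part of \eqref{eq:transport} is then $(n_i-n)\times(f_i-f)=0$. If an edge vanishes, the quad is trivially circular. Otherwise its cross-ratio is $XY_1^{-1}X_2Y^{-1}$. An imaginary quaternion is a real multiple of its inverse, so this is a real multiple of $(Y_1X)^{-1}X_2Y$. The latter is real, because $Y_1X$ and $X_2Y$ are real multiples of $Z$ by \eqref{eq:telescope} and Lemma~\ref{lem:V}(c).

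\smallskip
4) \emph{$A(n)$ never vanishes.}
Suppose that $A(f)\ne0$ at $t=0$. There $A(n)=-A(f)\neq0$ by \eqref{eq:areas}. For all $t$ we have $A(n)=4\gamma\Im Z$ and $Z=\Phi^{-1}(M_1L)^{-1}\Phi$. Thus $\gamma\neq0$, and $A(n)$ vanishes exactly where $M_1L$ is real. If this happened at some $t_0\neq0$, then $M_1-c\bar L\in\V$ would vanish at $t_0$ for some $c\in\R$. Its four coefficients would be zero, so $M_1L=c\det L$ would be real at $t=0$ too, a contradiction.
\end{proof}

\begin{remark}
Nothing is lost through the assumption on the area. Identity \eqref{eq:K} holds on every quad and for every $t$. It gives $K=-1$ unless the numerator of $K$ vanishes, in which case $K=-1$ is impossible. Such quads do occur, for instance in the straight line solution of \cite{HS}, where $K$ takes the form $0/0$.
\end{remark}

Equation \eqref{eq:key} also leads back from the geometry to the Lax pair. The next theorem is stated in \cite[Theorem~2.6]{HS} for a single quad.

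\begin{theorem}
\label{thm:converse}
Every cK-net is the member $\lambda=1$ of the associated family of a cK Lax pair.
\end{theorem}
\begin{proof}
We first find compatible matrices and then gauge them into the form \eqref{eq:Lax}. Definitions are written for edges of the first direction and apply to the second in the same way. Let $X=f_1-f$ and $Y=f_2-f$. These satisfy \eqref{eq:transport}, by \eqref{eq:product}.

\smallskip
1) Corresponding quads of $f$ and $n$ lie in parallel planes, so $K=-1$ means $A(n)=-A(f)\neq0$. By \eqref{eq:W} and Lemma~\ref{lem:area}, $r=Y_1X-X_2Y-W$ is therefore real. The relation $n_{12}q=qn$ holds for $q=Y_1X$ and $q=X_2Y$ by \eqref{eq:transport}, and for $q=W$ because $n^2=n_{12}^2=-1$. Hence $r(n_{12}-n)=0$. As $A(n)\ne0$ we get $r=0$, which is \eqref{eq:key}.

Assign to each edge the polynomial $1+zX+z^2n_1n$ in a real variable $z$. By \eqref{eq:transport},
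\begin{multline*}
(1+zY_1+z^2n_{12}n_1)(1+zX+z^2n_1n)\\
=1+z(f_{12}-f)+z^2(Y_1X+n_{12}n_1+n_1n)-z^3n_{12}(f_{12}-f)n-z^4n_{12}n .
\end{multline*}
By \eqref{eq:key} this is unchanged when the two directions are exchanged, so the polynomials are compatible. Substituting $z=\frac{\lambda-1}{\lambda+1}$ and multiplying by $(\lambda+1)^2/\lambda$, we obtain compatible matrices
\[
P=2(1-n_1n)+\lambda B^++\lambda^{-1}B^-,\qquad B^\pm=1+n_1n\pm X,
\]
with $P=4$ and $P'=2X$ at $t=0$. The extreme coefficients $B^+$ and $B^-$ are then each compatible on their own.

\smallskip
2) Write $n_1-n=cX$ with $c\in\R$. Then $B^\pm=X(cn\pm1)$. So $n_1B^\pm=-B^\pm n$, and both $B^\pm$ have the norm
\[
\mu=\sqrt{|f_1-f|^2+|n_1-n|^2}>0 .
\]
If $\nu$ denotes this quantity in the second direction, compatibility gives $\nu_1\mu=\mu_2\nu$. Applied to the same quad with its vertices relabeled cyclically, this relation reads $\nu\mu=\mu_2\nu_1$. Hence $\mu_2=\mu$ and $\nu_1=\nu$.

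At one vertex choose unit quaternions $R^\pm$ with $R^\pm n=\qk R^\pm$, and extend them to all vertices by
\[
R^\pm_1B^\pm=\mp\mu\,\qi\,R^\pm .
\]
This is consistent because the unit quaternions $B^\pm/\mu$ are compatible. The relation $R^\pm n=\qk R^\pm$ propagates, since $n_1B^\pm=-B^\pm n$ and $\qk\qi=-\qi\qk$. Thus $S=R^+(R^-)^{-1}$ commutes with $\qk$, so $S=\diag(s,1/s)$ with $|s|=1$. Put
\[
L:=\mu^{-1}R_1^+P(R^+)^{-1}=D-\lambda\,\qi+\lambda^{-1}S_1\qi S^{-1},
\]
and define $M$ in the same way. The constant term $D$ commutes with $\qk$, because $n_1(1-n_1n)=(1-n_1n)n$. So $D$ is diagonal and $L,M$ have the form \eqref{eq:Lax}. They are compatible by construction. For matrices of this form $\det L-4\sinh^2t$ is constant, and at $t=0$ it equals $16/\mu^2$. Hence $L,M$ is a cK Lax pair.

Finally, take the frame that equals $R^+(1+tf/2)$ at one vertex. At $t=0$ it is a positive multiple of $R^+$ at every vertex, so \eqref{eq:Sym} returns $n$. It also returns $f$ at the chosen vertex, and by \eqref{eq:edges} the edges it produces are $2P^{-1}P'=f_1-f$.
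\end{proof}

\begin{remark}
The parameters in \eqref{eq:parameters} are recovered as in \cite{RRS}. Let $\sin\delta=\mu/2$, with the same choice of $\delta$ on opposite edges. Then $\tan\frac\delta2+\cot\frac\delta2=4/\mu$, so $\tan\frac\delta2$ is real or unitary. The equation $\det L|_{t=0}=16/\mu^2$ says that $a\bar a$ is the product of the two brackets in \eqref{eq:parameters}. If $a\ne0$, the first formula there defines $l$ and the second follows. The case $a=0$, that is $n_1=-n$, is the boundary value $l=0$ of that parametrization, where the lower diagonal entry has to be read as $\bar a$. The formula for $\delta$ agrees with the one in \cite{HS}, and the equality of $\mu$ on opposite edges goes back to Schief \cite{Schief}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP}
A.~I. Bobenko and U.~Pinkall.
Discrete surfaces with constant negative Gaussian curvature and the Hirota equation.
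\emph{J. Differential Geom.}, 43:527--611, 1996.

\bibitem{BPW}
A.~I. Bobenko, H.~Pottmann, and J.~Wallner.
A curvature theory for discrete surfaces based on mesh parallelity.
\emph{Math. Ann.}, 348(1):1--24, 2010.

\bibitem{HHP}
U.~Hertrich-Jeromin, T.~Hoffmann, and U.~Pinkall.
A discrete version of the Darboux transform for isothermic surfaces.
In \emph{Discrete Integrable Geometry and Physics}, pages 59--81. Oxford University Press, 1999.

\bibitem{HS}
T.~Hoffmann and A.~O. Sageman-Furnas.
A $2\times2$ Lax representation, associated family, and B\"acklund transformation for circular K-nets.
\emph{Discrete Comput. Geom.}, 56:472--501, 2016.
Our references are to the version arXiv:1510.06654 of October 2015.

\bibitem{HSS}
T.~Hoffmann, A.~O. Sageman-Furnas, and J.~Steinmeier.
Skew parallelogram nets and universal factorization.
arXiv:2401.08467, 2024.

\bibitem{HSW}
T.~Hoffmann, A.~O. Sageman-Furnas, and M.~Wardetzky.
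A discrete parametrized surface theory in $\R^3$.
\emph{Int. Math. Res. Not.}, 2017(14):4217--4258, 2017. arXiv:1412.7293.

\bibitem{Izosimov}
A.~Izosimov.
Polygon recutting as a cluster integrable system.
arXiv:2201.12503, 2022.

\bibitem{KS}
B.~G. Konopelchenko and W.~K. Schief.
Trapezoidal discrete surfaces: geometry and integrability.
\emph{J. Geom. Phys.}, 31(2):75--95, 1999.

\bibitem{RRS}
T.~Raujouan, W.~Rossman, and N.~Suda.
Constant curvature rotational nets and periodic B\"acklund transforms.
arXiv:2602.15408, 2026.

\bibitem{Sauer}
R.~Sauer.
Parallelogrammgitter als Modelle pseudosph\"arischer Fl\"achen.
\emph{Math. Z.}, 52(1):611--622, 1950.

\bibitem{Schief}
W.~K. Schief.
On the unification of classical and novel integrable surfaces. II. Difference geometry.
\emph{Proc. R. Soc. Lond. A}, 459(2030):373--391, 2003.

\bibitem{Sym}
A.~Sym.
Soliton surfaces and their applications (soliton geometry from spectral problems).
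In R.~Martini, editor, \emph{Lecture Notes in Physics} 239, pages 154--231. Springer, 1985.

\bibitem{Wunderlich}
W.~Wunderlich.
\emph{Zur Differenzengeometrie der Fl\"achen konstanter negativer Kr\"ummung}.
Springer, 1951.

\end{thebibliography}
\end{document}
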